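\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\mono}{\mathcal{L}_{\Box,\Diamond,\wedge,\vee}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Anc}{\mathcal{A}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\nat}{\neg_{\mathrm{at}}}
\newcommand{\eloop}{{\circlearrowright_{\emptyset}}}
\newcommand{\floop}{{\circlearrowright_{\Prop}}}
\newcommand{\glue}{\blacktriangledown}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tower}{\mathrm{tower}}

\title{The Size and Scope of Finite Characterisations\\ of Modal Formulas}
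\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite characterisation of a modal formula is a finite set of labelled pointed Kripke models that determines the formula, up to equivalence, within a given language. Ten Cate and Koudijs proved that the fragment generated by $\Box,\Diamond,\wedge,\vee$ admits finite characterisations, and conjectured that polynomial size suffices once disjunction is removed. We refute this conjecture. For formulas of length $n$ the optimal size is $2^{2^{\Theta(n)}}$, even with a single variable; the best previous upper bound was non-elementary. More generally, we classify all $128$ fragments generated by $\Box,\Diamond,\wedge,\vee,\top,\bot$ and atomic negation. The optimal size is polynomial, $2^{\Theta(n)}$, $2^{2^{\Theta(n)}}$, a tower of height $n\pm O(1)$, or infinite, and the same bounds govern exact learning with membership queries. We also extend the theorem of ten Cate and Koudijs in two directions. We prove it for a strictly larger language, which is the largest possible under natural closure conditions, and we determine exactly over which frame classes defined by axioms $\Diamond^k\Box p\to\Box^m p$ it holds.
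\end{abstract}

\section{Introduction}

A modal formula $\varphi$ divides the finite pointed Kripke models into \emph{positive examples}, which satisfy it, and \emph{negative examples}, which do not. A \emph{finite characterisation} of $\varphi$ with respect to a language $\Lang$ is a finite set of such examples on which every inequivalent $\Lang$-formula makes a mistake. Such a set can be used to explain or debug a specification. Its least size is also a lower bound on the work needed to learn $\varphi$ with membership queries~\cite{Angluin,GK}.

The full modal language does not admit finite characterisations. Ten Cate and Koudijs~\cite{tCK} therefore studied the fragments $\Lang_S$ generated by a set of connectives $S\subseteq\{\Box,\Diamond,\wedge,\vee,\top,\bot,\nat\}$, where $\nat$ is atomic negation. Their main theorem says that $\mono$ admits finite characterisations over the class of all frames. These characterisations are necessarily of non-elementary size, but they conjectured that $\Lang_{\Box,\Diamond,\wedge}$ and $\Lang_{\Box,\Diamond,\wedge,\top}$ have characterisations of polynomial size. Their work suggests three questions.
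\begin{enumerate}
\item How large must characterisations be in each fragment $\Lang_S$?
\item How far can the language $\mono$ be enlarged?
\item Over which frame classes does $\mono$ admit finite characterisations?
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, answers the first question for every $S$ and every non-empty finite set of variables. Exactly five kinds of behaviour occur. In particular, the conjecture fails by two exponentials: some $\Lang_{\Box,\Diamond,\wedge}$-formulas of length $n$ in one variable need $2^{2^{\Omega(n)}}$ positive examples. We prove a matching upper bound for $\Lang_{\Box,\Diamond,\wedge,\top}$.

For the second question, recall that none of $\top,\bot,\nat$ can be added to $\mono$ as a free connective~\cite{tCK}. We show that all three can nevertheless be allowed, provided that each non-constant argument of a modal operator is false in one particular one-point model and true in another. This yields the unique largest language that admits finite characterisations and has the closure properties of $\mono$ (Theorem~\ref{thm:largest}).

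The third question was left open in~\cite{tCK}. We answer it for all classes of finite transitive frames, all classes of finite symmetric frames, and all classes defined by axioms $\Diamond^k\Box p\to\Box^m p$, with or without seriality (Section~\ref{sec:frames}). This covers the fifteen logics of the modal cube.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:chars} states the classification, extends the theorem of~\cite{tCK} to a larger language, and proves the polynomial and exponential upper bounds. Section~\ref{sec:con} is devoted to $\Lang_{\Box,\Diamond,\wedge,\top}$ and to the lower bounds. Section~\ref{sec:further} treats exact learning and restricted frame classes.

\paragraph{Related Work}
The closest work after~\cite{tCK} is by ten Cate, Koudijs and Ozaki~\cite{tCKO}, in the setting of description logic. They showed that $\Lang_{\Box,\Diamond,\wedge,\top}$ admits finite characterisations, even with counting modalities, by a non-elementary construction. They also showed that, unless $\mathrm{P}=\mathrm{NP}$, characterisations for the description logic counterpart of $\Lang_{\Box,\Diamond,\wedge}$ cannot be computed in polynomial time. This does not exclude polynomial size. Our lower bound does, and it is unconditional.

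The polynomial bound for $\Lang_{\Diamond,\wedge,\top,\bot}$ comes from ten Cate and Dalmau~\cite{tCD}, and exponential bounds for unions of conjunctive queries go back to~\cite{ACKT}. Bezhanishvili, ten Cate, Ganguly and Meier~\cite{BCGM} study which fragments generated by Boolean functions and modal operators admit finite characterisations. For fragments of that kind we claim only size bounds, not existence, as new. Fragments of linear temporal logic are classified in~\cite{CFOS}. Techniques that we borrow are credited where they are used.

\section{Preliminaries (Modal Logic)}\label{sec:prelim}

We follow~\cite{BdRV} and the notation of~\cite{tCK}. Unless stated otherwise, $\Prop$ is a fixed non-empty finite set of variables, and constants in asymptotic notation may depend on it. Formulas are in negation normal form:
\[\varphi::=p\mid\neg p\mid\top\mid\bot\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\qquad(p\in\Prop).\]
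A \emph{language} is a set of formulas. The language $\Lang_S$ consists of the formulas built from variables with the connectives in $S$, where $\nat\in S$ permits the literals $\neg p$. The \emph{length} $|\varphi|$ is the number of nodes in the syntax tree, and $d(\varphi)$ is the modal depth. We write $\models$ for truth and for entailment, and $\equiv$ for equivalence. We use the standard fact that one can decide in time $2^{O(|\varphi|)}$ whether $\varphi$ is satisfiable and, if it is, construct a finite model within that time.

An \emph{example} is a finite pointed Kripke model $e=(M,s)$. We call $s$ its \emph{root}, write $R$ for the accessibility relation, and call the set of variables true at a state its \emph{valuation}. The length of a path is its number of edges. A \emph{dead end} is a state without successors.

\begin{definition}[Loops and gluing~\cite{tCK}]
The examples $\eloop$ and $\floop$ consist of one reflexive state, with valuation $\emptyset$ and $\Prop$ respectively. For $P\subseteq\Prop$ and a finite set $\mathbb E$ of examples, $\glue_P\mathbb E$ has a new root with valuation $P$, whose successors are the roots of disjoint copies of the members of $\mathbb E$.
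\end{definition}

The \emph{dual} $\varphi^{\partial}$ of a formula is obtained by exchanging $\Box$ with $\Diamond$, $\wedge$ with $\vee$, and $\top$ with $\bot$, leaving literals unchanged. Duals of languages and of sets of connectives are defined accordingly. If $e^\neg$ is $e$ with all valuations complemented, then by induction
\begin{equation}\label{eq:dual}
e\models\varphi^\partial\quad\text{iff}\quad e^\neg\not\models\varphi.
\end{equation}
Finally, $\tower(0)=1$ and $\tower(k+1)=2^{\tower(k)}$.

\section{Finite Characterisations and Their Size}\label{sec:chars}

\begin{definition}[Finite characterisations]
A formula \emph{fits} a pair $(E^+,E^-)$ of finite sets of examples if it is true in all members of $E^+$ and false in all members of $E^-$. The pair is a \emph{finite characterisation} of $\varphi\in\Lang$ with respect to $\Lang$ if $\varphi$ fits it and every $\chi\in\Lang$ that fits it is equivalent to $\varphi$. Its \emph{size} is the total number of states of its examples. We say that $\Lang$ \emph{admits finite characterisations} if each of its members has one.

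We write $\ch_S(n)$ for the least $N\le\infty$ such that each $\varphi\in\Lang_S$ with $|\varphi|\le n$ has a characterisation of size at most $N$ with respect to $\Lang_S$.
\end{definition}

Upper bounds pass to smaller languages, and lower bounds to larger ones. By~\eqref{eq:dual}, complementing the valuations and exchanging $E^+$ with $E^-$ turns a characterisation of $\varphi$ with respect to $\Lang$ into one of $\varphi^\partial$ with respect to $\Lang^\partial$. So a language and its dual behave alike.

\begin{theorem}\label{thm:main}
Let $\Prop$ be any non-empty finite set and let $S\subseteq\{\Box,\Diamond,\wedge,\vee,\top,\bot,\nat\}$. After replacing $S$ by its dual if necessary, one of the following cases applies.
\begin{enumerate}
\item $S$ contains no modal operator, or is contained in $\{\Diamond,\wedge,\top,\bot\}$, $\{\Diamond,\vee,\top,\bot,\nat\}$ or $\{\Box,\Diamond,\top,\bot,\nat\}$. Then $\ch_S(n)\le n^{O(1)}$.
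\item $\Box\notin S$, and $S$ contains $\{\Diamond,\wedge,\vee\}$ or $\{\Diamond,\wedge,\nat\}$. Then $\ch_S(n)=2^{\Theta(n)}$.
\item $S=\{\Box,\Diamond,\wedge\}$ or $S=\{\Box,\Diamond,\wedge,\top\}$. Then $\ch_S(n)=2^{2^{\Theta(n)}}$.
\item $S=\{\Box,\Diamond,\wedge,\vee\}$. Then $\tower(n-4)\le\ch_S(n)\le\tower(n+O(1))$ for $n\geq4$.
\item $S$ contains $\{\Box,\Diamond,\wedge,\bot\}$ or $\{\Box,\Diamond,\wedge,\nat\}$. Then $\Lang_S$ does not admit finite characterisations.
\end{enumerate}
In cases 1--4, characterisations can be computed within the stated upper bound on time. The lower bounds hold already for the number of examples.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Cases 4 and 5 are essentially those of~\cite{tCK}, and we include short proofs of them. Case 5 rests on the following argument from that paper.

\begin{lemma}\label{lem:height}
If $\Lang$ is closed under $\wedge,\Box,\Diamond$ and $\rho\in\Lang$ is unsatisfiable, then $\rho$ has no finite characterisation with respect to $\Lang$.
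\end{lemma}
\begin{proof}
The formula $h_n=\Box^{n+1}\rho\wedge\Diamond^n\Box\rho\in\Lang$ says that the longest path from the root has length exactly $n$. It is satisfiable, but only in models with more than $n$ states. So for large $n$ it agrees with $\rho$ on any given finite set of examples.
\end{proof}

\subsection{Beyond the Positive Fragment}

\begin{definition}[Anchored formulas]
A formula is \emph{anchored} if it is false in $\eloop$ and true in $\floop$. Let $\Anc$ be the language of formulas in which every argument of a modal operator is anchored or is one of $\top,\bot$. Let $\Anc_0$ consist of the anchored members of $\Anc$.

A language is \emph{closed} if it contains $\Prop$, is closed under $\wedge,\vee,\Box,\Diamond$, and contains every argument of a modal operator occurring in its members, except possibly $\top$ and $\bot$.
\end{definition}

Variables are anchored, and $\wedge,\vee,\Box,\Diamond$ preserve anchoredness. Hence $\mono\subseteq\Anc_0$, and both languages are closed. The language $\Anc_0$ also contains $\Diamond(p\vee\Box\bot)$ and $(p\wedge\Diamond p)\vee(\neg p\wedge\Box p)$. The last formula agrees with $\neg p$ at dead ends, so it is not equivalent to any negation-free formula. Thus $\Anc_0$ is strictly more expressive than $\mono$.

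\begin{theorem}\label{thm:largest}
Every $\varphi\in\Anc$ has a characterisation with respect to $\Anc$ that can be computed in time $\tower(d(\varphi)+O(1))\cdot|\varphi|^{O(1)}$. A closed language admits finite characterisations if and only if it is contained in $\Anc_0$.
\end{theorem}

Like the examples of~\cite{tCK}, ours end in one of the two loops. We obtain them by cutting off arbitrary models, which avoids normal forms and will also work over other frame classes.

\begin{definition}[Truncations]
Let $e=(M,s)$ be an example and $d\ge0$. The \emph{lower truncation} $e^{\downarrow d}$ has a state $(t,i)$, with the valuation of $t$, for each state $t$ of $M$ and each $0\le i\le d$. It has one further state $\ell$, a copy of $\eloop$. Its root is $(s,0)$. There is an edge from $(t,i)$ to $(u,i+1)$ whenever $i<d$ and $tRu$, and an edge from $(t,d)$ to $\ell$ whenever $t$ has a successor. The \emph{upper truncation} $e^{\uparrow d}$ is defined in the same way with $\floop$. If $M$ is reflexive, the \emph{reflexive truncations} are obtained by adding a loop at every state.
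\end{definition}

\begin{lemma}\label{lem:trunc}
The following hold for truncations, and also for reflexive truncations.
\begin{enumerate}
\item The examples $e^{\downarrow d}$, $e$ and $e^{\uparrow d}$ satisfy the same formulas of depth at most $d$.
\item For $\chi\in\Anc$ of any depth, $e^{\downarrow d}\models\chi$ implies $e\models\chi$, and $e\models\chi$ implies $e^{\uparrow d}\models\chi$.
\item For fixed $d$, there are at most $\tower(d+O(1))$ truncations up to bisimilarity, and each is bisimilar to an example with at most that many states.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on formulas, $(t,i)$ and $t$ agree on all formulas of depth at most $d-i$.

(2) We show by induction on $\chi\in\Anc$ that if $\chi$ holds at $(t,i)$ in $e^{\downarrow d}$, then it holds at $t$. Literals, constants, $\wedge$ and $\vee$ are immediate. So are modal operators applied to constants, because $(t,i)$ is a dead end iff $t$ is. Otherwise $\chi$ is $\Diamond\psi$ or $\Box\psi$, where $\psi\in\Anc$ is false at $\ell$. If $\Diamond\psi$ holds at $(t,i)$, the witness is not $\ell$, so it is some $(u,j)$ with $tRu$, and $\psi$ holds at $u$. If $\Box\psi$ holds at $(t,i)$, then $\ell$ is not a successor of $(t,i)$. So for every $u$ with $tRu$ the state $(u,i+1)$ exists and is a successor of $(t,i)$, and $\psi$ holds at $u$. The second implication follows from the first by~\eqref{eq:dual}, since $\Anc^\partial=\Anc$ and $e^{\uparrow d}=((e^\neg)^{\downarrow d})^\neg$.

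(3) Fix the kind of truncation. The bisimilarity class of $(t,d)$ is determined by its valuation and by whether it is a dead end. For $i<d$, the class of $(t,i)$ is determined by its valuation and the set of classes of its successors in layer $i+1$. So layer $d-j$ has at most $c_j$ classes, where $c_0=2^{|\Prop|+1}$ and $c_{j+1}=2^{|\Prop|+c_j}$. This gives $c_j\le\tower(j+O(1))$. Merging bisimilar states gives the bound on the number of states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Let $d=d(\varphi)$. Up to bisimilarity, put
\[E^+=\{e^{\downarrow d}\mid e\models\varphi\},\qquad E^-=\{e^{\uparrow d}\mid e\not\models\varphi\}.\]
By Lemma~\ref{lem:trunc}, these sets are finite and $\varphi$ fits them. Suppose that $\chi\in\Anc$ fits them too. If $e\models\varphi$, then $e^{\downarrow d}\models\chi$, so $e\models\chi$. If $e\not\models\varphi$, then $e^{\uparrow d}\not\models\chi$, so $e\not\models\chi$. Hence $\chi\equiv\varphi$. To compute the examples, enumerate the classes layer by layer as in part 3 of the lemma, and evaluate $\varphi$ on them.

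It follows that every sublanguage of $\Anc_0$ admits finite characterisations. Conversely, let $\Lang$ be closed and admit finite characterisations. By closedness, it suffices to show that every $\psi\in\Lang$ is anchored. Suppose that $\floop\not\models\psi$, let $\pi=\bigwedge\Prop$, and consider
\[\rho=\psi\wedge\bigwedge_{i\le d(\psi)}\Box^i(\pi\wedge\Diamond\pi)\ \in\Lang.\]
Every model of the second conjunct agrees with $\floop$ on formulas of depth at most $d(\psi)$. So $\rho$ is unsatisfiable, contradicting Lemma~\ref{lem:height}. If $\eloop\models\psi$, the same argument applies to $\psi^\partial\in\Lang^\partial$.
\end{proof}

\begin{remark}
The condition on arguments of modal operators cannot be dropped. The language of all anchored formulas contains $p$ and every $p\vee h_n$ (with $\rho=\bot$), and no finite set of examples separates $p$ from all of these.
\end{remark}

\subsection{Fragments with Polynomial or Exponential Characterisations}

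A \emph{learner} for $\Lang$ is a deterministic algorithm that may ask for the truth value of a hidden $\varphi\in\Lang$ in examples of its choice (\emph{membership queries}), and that halts with a formula equivalent to $\varphi$. Its running time is measured in terms of $|\varphi|$. The examples that it queries form a characterisation of $\varphi$, because any $\chi\in\Lang$ that fits them produces the same run and the same output. In particular, a polynomial-time learner yields characterisations computable in polynomial time.

\begin{proposition}\label{prop:poly}
The fragments in case 1 of Theorem~\ref{thm:main} have polynomial-time learners.
\end{proposition}
\begin{proof}
Without modal operators, it suffices to query one dead end for each valuation.

\emph{The fragment $\Lang_{\Diamond,\wedge,\top,\bot}$.} Targets equivalent to $\bot$ or $\top$ are recognised by querying $\floop$ and $\glue_\emptyset\emptyset$. Every other target is a unary, connected, acyclic conjunctive query, and these are learnable in polynomial time with membership queries~\cite{tCD}. The core of the resulting query is a directed tree, which can be read as a formula.

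\emph{The fragment $\Lang_{\Diamond,\vee,\top,\bot,\nat}$.} Distribute $\Diamond$ over $\vee$. This gives sets of valuations $A_0,A_1,\dots$, empty beyond $d(\varphi)$, such that $\varphi$ holds iff for some $i$ a path of length $i$ from the root ends in a valuation in $A_i$. At the start of round $i=0,1,\dots$, the learner knows $A_j$ and a valuation $V_j\notin A_j$ for all $j<i$. It finds $A_i$ by querying the path with valuations $V_0,\dots,V_{i-1},V$ for every $V$. If $A_i$ contains all valuations, the later sets are irrelevant and it stops. Otherwise it picks $V_i\notin A_i$. It then queries the path $V_0,\dots,V_i$ whose last state sees all states of a reflexive complete graph containing every valuation. The answer is negative iff $A_j=\emptyset$ for all $j>i$, in which case it stops. This happens by round $d(\varphi)$.

\emph{The fragment $\Lang_{\Box,\Diamond,\top,\bot,\nat}$.} Let $K$ contain, for each valuation, one dead end and one state that sees all of $K$. By induction, each satisfiable formula of the fragment is true somewhere in $K$, and each non-valid one is false somewhere in $K$. The learner queries all states of $K$. If all answers agree, the target is equivalent to $\top$ or $\bot$. If the answers at the dead ends vary, it is a literal, which they identify. Otherwise it is $\Box\psi$ or $\Diamond\psi$, according to whether the dead ends are positive or negative. In both cases $e\models\psi$ iff $\glue_\emptyset\{e\}\models\varphi$, so the learner can continue with $\psi$.
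\end{proof}

\begin{proposition}\label{prop:exp}
Characterisations with respect to $\Lang_{\Diamond,\wedge,\vee,\top,\bot,\nat}$ can be computed in time $2^{O(n)}$ for formulas of length $n$.
\end{proposition}
\begin{proof}
Here a \emph{homomorphism} is a map that preserves the root and the edges and leaves valuations unchanged. Homomorphisms preserve the truth of formulas without $\Box$.

Let $E^+$ consist of the trees with at most $n+1$ states that satisfy $\varphi$. There are $2^{O(n)}$ of them up to isomorphism. Every model of $\varphi$ receives a homomorphism from one of them. This follows by induction on $\varphi$: each occurrence of $\Diamond$ contributes at most one edge, and for a conjunction we identify the roots of two trees.

For $E^-$ we use a variant of the largest filtration. Let $D$ be the set of subformulas of $\varphi$ of the form $\Diamond\delta$. The model $N$ has as states all pairs $x=(V,T)$ with $V\subseteq\Prop$ and $T\subseteq D$, and $x$ has valuation $V$. For a subformula $\psi$, write $x\Vdash\psi$ if $\psi$ evaluates to true propositionally when exactly the members of $V\cup T$ are true. Put an edge from $(V,T)$ to $x'$ iff $x'\Vdash\delta$ implies $\Diamond\delta\in T$ for all $\Diamond\delta\in D$. By induction, $N,x\models\psi$ implies $x\Vdash\psi$. Let $E^-$ consist of all $(N,x)$ that falsify $\varphi$.

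Given any model, let $h(t)$ consist of the valuation of $t$ and the members of $D$ true at $t$. Then $h(t)\Vdash\psi$ iff $\psi$ holds at $t$. It follows that $h$ preserves edges, and that every example falsifying $\varphi$ maps homomorphically to a member of $E^-$. By preservation, a formula of the fragment that fits $(E^+,E^-)$ agrees with $\varphi$ on all examples.
\end{proof}

\section{Tight Bounds for $\Lang_{\Box,\Diamond,\wedge,\top}$ via Frontiers and Fooling Sets}\label{sec:con}

We write $\Con$ for $\Lang_{\Box,\Diamond,\wedge,\top}$. Every $\Con$-formula is true in $\floop$. We first show that if $\varphi$ does not entail $\chi$, then there is a countermodel whose size is bounded independently of $\chi$. This supplies the positive examples. The negative examples come from a frontier. We then turn to lower bounds.

\subsection{Small Countermodels}

The \emph{weight} $\|\varphi\|$ of $\varphi\in\Con$ is the number of occurrences of variables and modal operators in it. After deleting redundant occurrences of $\top$, the length is $O(\|\varphi\|+1)$. For a set $P$ of variables, a set $\Delta$ of formulas and a formula $\beta$, write
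\[[P,\Delta,\beta]=\bigwedge P\wedge\bigwedge_{\delta\in\Delta}\Diamond\delta\wedge\Box\beta.\]

\begin{definition}
Consider the top-level conjuncts of $\varphi\in\Con$. Let $P_\varphi$ be the set of variables among them. Let $\beta_\varphi$ be the conjunction of the arguments of the boxes among them, or $\top$ if there are none. Form $\alpha\wedge\beta_\varphi$ for each conjunct $\Diamond\alpha$, and discard, one at a time, any of these formulas that is entailed by another remaining one. The resulting set is $\Delta_\varphi$.
\end{definition}

Then $\varphi\equiv[P_\varphi,\Delta_\varphi,\beta_\varphi]$. Each member of $\Delta_\varphi$ entails $\beta_\varphi$, and no member entails another. Moreover,
\begin{equation}\label{eq:weight}
|P_\varphi|+|\Delta_\varphi|+\|\beta_\varphi\|\le\|\varphi\|.
\end{equation}
If $\|\varphi\|\ge1$, then $\beta_\varphi$ and all members of $\Delta_\varphi$ have weight at most $\|\varphi\|-\max(|\Delta_\varphi|,1)$. If $\|\varphi\|=0$, then $\varphi\equiv\top$.

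\begin{lemma}\label{lem:rec}
Let $f$ be a non-negative function on the $\Con$-formulas of weight at most $w$. Suppose that $f(\varphi)\le c$ when $\|\varphi\|=0$, and that $f(\varphi)\le c+f(\beta_\varphi)+\sum_{\delta\in\Delta_\varphi}f(\delta)$ otherwise. Then $f(\varphi)\le c\,(2^{\|\varphi\|+1}-1)$.
\end{lemma}
\begin{proof}
We use induction on $\|\varphi\|$. Let $j=\max(|\Delta_\varphi|,1)$. There are at most $j+1\le2^j$ recursive terms, each at most $c\,(2^{\|\varphi\|-j+1}-1)$. So $f(\varphi)\le c+c\,(2^{\|\varphi\|+1}-2^j)\le c\,(2^{\|\varphi\|+1}-1)$.
\end{proof}

The first part of the next lemma is the structural description of subsumption known from description logic~\cite{BKM}. The two-state model in its proof appears in~\cite{tCKO}, with a different valuation.

\begin{lemma}\label{lem:entail}
Let $\varphi,\chi\in\Con$.
\begin{enumerate}
\item $\varphi\models\chi$ iff $P_\chi\subseteq P_\varphi$, $\beta_\varphi\models\beta_\chi$, and each $\varepsilon\in\Delta_\chi$ is entailed by some $\delta\in\Delta_\varphi$.
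\item If $\varphi\not\models\chi$, then some example with at most $2^{\|\varphi\|+2}$ states satisfies $\varphi$ and falsifies $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three conditions clearly imply $\varphi\models\chi$. If one of them fails, choose $\mathbb E$ as follows.
\begin{itemize}
\item If $P_\chi\not\subseteq P_\varphi$, let $\mathbb E=\{\floop\}$.
\item If $\beta_\varphi\not\models\beta_\chi$, let $\mathbb E=\{\floop,e\}$, where $e$ satisfies $\beta_\varphi$ and falsifies $\beta_\chi$.
\item If $\varepsilon\in\Delta_\chi$ is entailed by no member of $\Delta_\varphi$, let $\mathbb E=\{e_\delta\mid\delta\in\Delta_\varphi\}$, where $e_\delta$ satisfies $\delta$ and falsifies $\varepsilon$.
\end{itemize}
In each case all members of $\mathbb E$ satisfy $\beta_\varphi$, and each $\delta\in\Delta_\varphi$ holds in one of them. So $\glue_{P_\varphi}\mathbb E$ satisfies $\varphi$. By construction it falsifies $\chi$. This proves part 1.

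Let $f(\varphi)$ be the supremum, over all $\chi\in\Con$ not entailed by $\varphi$, of the least number of states of a countermodel. The construction gives $f(\varphi)\le2+f(\beta_\varphi)+\sum_{\delta\in\Delta_\varphi}f(\delta)$. For $\|\varphi\|=0$, take two states $u,v$ with empty valuations and edges $uRu$ and $uRv$. Every non-valid $\chi\in\Con$ fails at $u$ or at $v$. Indeed, variables and formulas $\Diamond\psi$ fail at $v$, and a non-valid conjunction has a non-valid conjunct. If $\Box\psi$ is not valid, then neither is $\psi$, so by induction $\Box\psi$ fails at $u$. Hence $f(\varphi)\le2$ in this case, and Lemma~\ref{lem:rec} gives part 2.
\end{proof}

\subsection{Construction of Frontiers}

We adapt the construction of frontiers, or upper neighbours, for formulas without $\Box$~\cite{tCD,Kriegel}. The new difficulty is that a box can undo the weakening of a diamond. The side condition in (F3) prevents this.

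\begin{definition}
If $\|\varphi\|=0$, let $F(\varphi)=\emptyset$. Otherwise write $P,\Delta,\beta$ for $P_\varphi,\Delta_\varphi,\beta_\varphi$, and let $F(\varphi)$ consist of the following formulas:
\begin{itemize}
\item[(F1)] $[P\setminus\{p\},\Delta,\beta]$ for each $p\in P$;
\item[(F2)] $[P,\Delta,\beta']$ for each $\beta'\in F(\beta)$;
\item[(F3)] $[P,\ (\Delta\setminus\{\delta\})\cup\{\delta'\in F(\delta)\mid\delta'\models\beta\},\ \beta]$ for each $\delta\in\Delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:frontier}
Let $\varphi\in\Con$.
\begin{enumerate}
\item No member of $F(\varphi)$ entails $\varphi$.
\item If $\chi\in\Con$, $\varphi\models\chi$ and $\chi\not\models\varphi$, then some member of $F(\varphi)$ entails $\chi$.
\item $|F(\varphi)|\le\|\varphi\|$, and the members of $F(\varphi)$ have total weight $2^{O(\|\varphi\|)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
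We use induction on $\|\varphi\|$, together with Lemma~\ref{lem:entail}(1). Weight $0$ is trivial.

(1) A formula of type (F1) lacks the variable $p$. In a formula of type (F2), $\beta'\not\models\beta$. In a formula of type (F3), every argument of a top-level diamond already entails $\beta$, so conjoining $\beta$ does not strengthen it. None of these arguments entails $\delta$, by the choice of $\Delta$ and the induction hypothesis.

(2) We know that $P_\chi\subseteq P$, that $\beta\models\beta_\chi$, and that each $\varepsilon\in\Delta_\chi$ is entailed by a member of $\Delta$. If some $p\in P$ is not in $P_\chi$, the corresponding formula (F1) entails $\chi$. If $\beta_\chi\not\models\beta$, then some $\beta'\in F(\beta)$ entails $\beta_\chi$, and the corresponding formula (F2) entails $\chi$.

Otherwise $P_\chi=P$ and $\beta_\chi\equiv\beta$. As $\chi\not\models\varphi$, some $\delta\in\Delta$ is entailed by no member of $\Delta_\chi$. We claim that the formula (F3) for $\delta$ entails $\chi$. Let $\varepsilon\in\Delta_\chi$. If a member of $\Delta\setminus\{\delta\}$ entails $\varepsilon$, we are done. If not, then $\delta\models\varepsilon$ and $\varepsilon\not\models\delta$, so some $\delta'\in F(\delta)$ entails $\varepsilon$. Since $\varepsilon\models\beta_\chi\equiv\beta$, this $\delta'$ satisfies the side condition.

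(3) We have $|F(\varphi)|\le|P|+|F(\beta)|+|\Delta|\le\|\varphi\|$ by~\eqref{eq:weight}. Now fix $w\ge1$. For $\|\varphi\|\le w$, put $g(\varphi)=\sum_{\varphi'\in F(\varphi)}(1+\|\varphi'\|)$. By~\eqref{eq:weight}, $1+\|[P,\Delta,\beta]\|\le w^2+w+2\le4w^2$. Each member of $F(\varphi)$ consists of a part of $[P,\Delta,\beta]$, together with members of $F(\beta)$ or of some $F(\delta)$, each prefixed by one modal operator. Every member of $F(\beta)$ and of each $F(\delta)$ is used at most once in all of $F(\varphi)$. Hence $g(\varphi)\le4w^3+g(\beta)+\sum_{\delta\in\Delta}g(\delta)$, and Lemma~\ref{lem:rec} gives $g(\varphi)\le4w^32^{w+1}$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every $\varphi\in\Con$ of length $n$ has a characterisation with respect to $\Con$ that can be computed in time $2^{2^{O(n)}}$ and has at most $n$ negative examples.
\end{theorem}
\begin{proof}
Let $E^+$ contain, up to isomorphism, all models of $\varphi$ with at most $2^{n+2}$ states. For each $\varphi'\in F(\varphi)$, put into $E^-$ one example that satisfies $\varphi'$ and falsifies $\varphi$. It exists by Lemma~\ref{lem:frontier}(1).

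Suppose that $\chi\in\Con$ fits these examples. Then $\varphi\models\chi$ by Lemma~\ref{lem:entail}(2). If $\chi\not\models\varphi$, then some $\varphi'\in F(\varphi)$ entails $\chi$, so $\chi$ holds in a negative example. This is a contradiction, so $\chi\equiv\varphi$.

There are $2^{O(4^n)}$ candidates for $E^+$. The computation of $F(\varphi)$ makes $2^{O(n)}$ recursive calls, by Lemma~\ref{lem:rec}. All entailment tests and model constructions involve formulas of length $2^{O(n)}$, so each takes time $2^{2^{O(n)}}$.
\end{proof}

\subsection{Lower Bounds}

We borrow a term from communication complexity.

\begin{definition}[Fooling sets]
A set $X$ of formulas is a \emph{fooling set} for $\varphi$ if $\varphi$ entails no member of $X$, but $\varphi\models\chi\vee\chi'$ for all distinct $\chi,\chi'\in X$.
\end{definition}

\begin{lemma}\label{lem:fool}
Suppose that $\wedge\in S$ and that $X\subseteq\Lang_S$ is a fooling set for $\varphi\in\Lang_S$. Then every characterisation of $\varphi$ with respect to $\Lang_S$ has at least $|X|$ positive examples.
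\end{lemma}
\begin{proof}
For $\chi\in X$, the formula $\varphi\wedge\chi$ is not equivalent to $\varphi$ and is false in all negative examples. So some positive example falsifies $\chi$. A model of $\varphi$ falsifies at most one member of $X$.
\end{proof}

It is convenient to use two variables $p,q$, of which $q$ is never negated. The next lemma removes $q$.

\begin{lemma}\label{lem:onevar}
For such a formula $\theta$, obtain $\theta^*$ by doubling every modal operator and then replacing $q$ by $\Diamond p$. Then $\theta_1\models\theta_2$ iff $\theta_1^*\models\theta_2^*$. In particular, the translation preserves fooling sets and their cardinality.
\end{lemma}
\begin{proof}
Given a model $N$, let $M$ have the relation $R\circ R$, keep $p$, and make $q$ true where $\Diamond p$ holds in $N$. Conversely, given $M$, form $N$ by adding a state $s'$ for each state $s$, with $p$ true at $s'$ iff $q$ is true at $s$. The edges of $N$ go from $s$ to $s'$, and from $s'$ to each $M$-successor of $s$. In both constructions, $M,s\models\theta$ iff $N,s\models\theta^*$ for all states $s$ of $M$.
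\end{proof}

The main step squares a fooling set. It is classical that a box shared by two diamonds forces exponential branching~\cite{Donini}. We also need the choices made on different branches to be independent, and we must achieve this at constant cost per level. For this we carry along a short formula $\eta$ that, when added to $\varphi$, makes the whole fooling set true.

Call a formula \emph{guarded} if all its variables occur in the scope of a modal operator. Put
\[\langle\theta_1,\theta_2\rangle=\Diamond\bigl(\Diamond(p\wedge\theta_1)\wedge\Diamond(q\wedge\theta_2)\bigr),\qquad X^2=\{\langle\chi_1,\chi_2\rangle\mid\chi_1,\chi_2\in X\}.\]

\begin{lemma}\label{lem:square}
Let $X$ be a fooling set for $\varphi$. Suppose that $\zeta=\varphi\wedge\eta$ is satisfiable and entails every member of $X$, and that all these formulas are guarded. Then $X^2$ is a fooling set for each of
\begin{align*}
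\varphi^\circ&=\langle\varphi,\zeta\rangle\wedge\langle\zeta,\varphi\rangle,\\
\varphi^\bullet&=\Box(\Box\varphi\wedge\Diamond\eta\wedge\Diamond p\wedge\Diamond q)\wedge\Diamond\Box p\wedge\Diamond\Box q.
\end{align*}
\end{lemma}
\begin{proof}
In a model of $\varphi^\bullet$, a successor satisfying $\Box q$ witnesses $\langle\varphi,\zeta\rangle$, and a successor satisfying $\Box p$ witnesses $\langle\zeta,\varphi\rangle$. So $\varphi^\bullet\models\varphi^\circ$. It therefore suffices to show that $\varphi^\circ$ entails the disjunction of any two distinct members of $X^2$, and that $\varphi^\bullet$ entails no member.

Let $(\chi_1,\chi_2)\neq(\chi_1',\chi_2')$. If $\chi_1\ne\chi_1'$, then $\varphi\models\chi_1\vee\chi_1'$ and $\zeta\models\chi_2\wedge\chi_2'$. Hence $\langle\varphi,\zeta\rangle\models\langle\chi_1,\chi_2\rangle\vee\langle\chi_1',\chi_2'\rangle$. If $\chi_2\ne\chi_2'$, use $\langle\zeta,\varphi\rangle$ instead.

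Now fix $\chi_1,\chi_2\in X$. For $i=1,2$, choose $a_i$ satisfying $\varphi$ and falsifying $\chi_i$, and choose $b$ satisfying $\zeta$. For an example $a$, let $a^P$ have a new root with valuation $P$ and the same successors as the old root. It satisfies the same guarded formulas as $a$. Put
\[u=\glue_\emptyset\{a_1^{\{p,q\}},b^{\{q\}}\},\qquad v=\glue_\emptyset\{a_2^{\{p,q\}},b^{\{p\}}\}.\]
Both satisfy $\Box\varphi\wedge\Diamond\eta\wedge\Diamond p\wedge\Diamond q$. Further, $u$ satisfies $\Box q$ and falsifies $\Diamond(p\wedge\chi_1)$, while $v$ satisfies $\Box p$ and falsifies $\Diamond(q\wedge\chi_2)$. So $\glue_\emptyset\{u,v\}$ satisfies $\varphi^\bullet$ and falsifies $\langle\chi_1,\chi_2\rangle$.
\end{proof}

\begin{theorem}\label{thm:lower}
In each of the following fragments there are formulas of length at most $n$, in one variable, whose characterisations need at least the stated number of positive examples:
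\begin{enumerate}
\item $2^{2^{\Omega(n)}}$ in $\Lang_{\Box,\Diamond,\wedge}$;
\item $2^{\Omega(n)}$ in $\Lang_{\Diamond,\wedge,\vee}$ and in $\Lang_{\Diamond,\wedge,\nat}$;
\item $\tower(n-4)$ in $\mono$, for $n\ge4$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fool}, it suffices to find large fooling sets. By Lemma~\ref{lem:onevar}, we may use $q$ in parts 1 and 2, at the cost of doubling the length. In these parts $|X_0|=2$ and $X_{k+1}=X_k^2$, so that $|X_k|=2^{2^k}$. We show by induction that $(\varphi_k,\eta_k,X_k)$ satisfies the hypotheses of Lemma~\ref{lem:square}.

(1) Let $\varphi_0=\Box p$, $X_0=\{\Diamond p,\Box q\}$ and $\eta_0=\Diamond p\wedge\Box q$. A model of $\Box p$ satisfies $\Diamond p$ if its root has a successor, and $\Box q$ if not. Neither formula is entailed, so $X_0$ is a fooling set. Put
\[\varphi_{k+1}=\Box(\Box\varphi_k\wedge\Diamond\eta_k\wedge\Diamond p\wedge\Diamond q)\wedge\Diamond\Box p\wedge\Diamond\Box q,\qquad\eta_{k+1}=\Diamond\Box(p\wedge q).\]
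By Lemma~\ref{lem:square}, $X_{k+1}$ is a fooling set for $\varphi_{k+1}$. The formula $\varphi_{k+1}\wedge\eta_{k+1}$ entails $\Diamond\Diamond(p\wedge q\wedge\varphi_k\wedge\eta_k)$, and hence every member of $X_{k+1}$. Each $\varphi_k\wedge\eta_k$ is true in the loop where $p$ and $q$ hold. This completes the induction. Finally, $|\varphi_k|=23k+2$.

(2) For the two fragments, start respectively from
\begin{align*}
\varphi_0&=\Diamond(p\vee q),&X_0&=\{\Diamond p,\Diamond q\},&\eta_0&=\Diamond(p\wedge q);\\
\varphi_0&=\Diamond q,&X_0&=\{\Diamond p,\Diamond\neg p\},&\eta_0&=\Diamond p\wedge\Diamond\neg p\wedge\Diamond q.
\end{align*}
Put $\varphi_{k+1}=\langle\varphi_k,\eta_k\rangle\wedge\langle\eta_k,\varphi_k\rangle$ and $\eta_{k+1}=\Diamond\Diamond(p\wedge q\wedge\eta_k)$. By induction, $\eta_k$ is satisfiable and entails $\varphi_k$ and every member of $X_k$. So $\varphi_{k+1}\equiv\varphi_k^\circ$, and Lemma~\ref{lem:square} applies. Since $|\varphi_{k+1}|=2|\varphi_k|+O(k+1)$, we have $|\varphi_k|=O(2^k)$.

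(3) This is the argument of~\cite{tCK}, phrased with fooling sets. The set $\{p,\Diamond p\}$ is a fooling set for $p\vee\Diamond p$. Given a fooling set $X$ for $\varphi$ and a non-empty $Y\subseteq X$, let $\chi_Y=\bigvee_{\chi\in Y}\Box\chi\vee\Diamond\bigwedge Y$. In a model of $\Box\varphi$, each successor of the root falsifies at most one member of $X$. So if $\chi_Y$ is false, then $Y$ is exactly the set of members of $X$ that fail at some successor. Moreover, gluing together one model of $\varphi$ falsifying $\chi$, for each $\chi\in Y$, gives a model of $\Box\varphi$ that falsifies $\chi_Y$. Hence the $\chi_Y$ form a fooling set of cardinality $2^{|X|}-1$ for $\Box\varphi$. By induction, $\Box^k(p\vee\Diamond p)$, which has length $k+4$, has a fooling set with more than $\tower(k)$ members.
\end{proof}

\subsection{Proof of the Classification}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
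We first check that the cases are exhaustive. If $S$ has no modal operator, case 1 applies. If it has exactly one, we may assume that this is $\Diamond$. Then case 2 applies if $S$ contains $\wedge$ and one of $\vee,\nat$, and case 1 applies otherwise.

Suppose that $S$ contains both modal operators. If it contains neither $\wedge$ nor $\vee$, case 1 applies. If it contains $\wedge$ and one of $\bot,\nat$, or $\vee$ and one of $\top,\nat$, then case 5 applies to $S$ or to its dual. The remaining sets are those of cases 3 and 4 and their duals.

The upper bounds in cases 1--4 are Proposition~\ref{prop:poly}, Proposition~\ref{prop:exp}, Theorem~\ref{thm:upper} and Theorem~\ref{thm:largest}, respectively. The lower bounds are Theorem~\ref{thm:lower}. Case 5 is Lemma~\ref{lem:height} with $\rho=\bot$ or $\rho=p\wedge\neg p$.
\end{proof}

\section{Further Results}\label{sec:further}

\subsection{Exact Learning}

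\begin{corollary}
In case 1 of Theorem~\ref{thm:main}, $\Lang_S$ has a polynomial-time learner. In cases 2, 3 and 4, the optimal running time and the optimal number of queries of a learner are $2^{\Theta(n)}$, $2^{2^{\Theta(n)}}$ and $\tower(n\pm O(1))$, respectively. In case 5 there is no learner.
\end{corollary}
\begin{proof}
Case 1 is Proposition~\ref{prop:poly}. The lower bounds and case 5 follow because the queries of a learner form a characterisation. For the upper bounds, use the generic learner~\cite{tCK,BCGM}. It enumerates $\Lang_S$ by increasing length, computes a characterisation of each candidate, and outputs the first candidate whose characterisation the target fits. It inspects $2^{O(n)}$ candidates.
\end{proof}

\subsection{Restricted Frame Classes}\label{sec:frames}

Let $\Fr$ be a class of finite frames. For characterisations \emph{over $\Fr$}, all examples must be based on frames in $\Fr$, and equivalence is taken over $\Fr$. In this section $\Prop$ varies: a language admits finite characterisations over $\Fr$ if it does so for every non-empty finite $\Prop$. We call $\Fr$ \emph{locally tabular} if, for each such $\Prop$, there are only finitely many formulas up to equivalence over $\Fr$. Every language admits finite characterisations over a locally tabular class, since one example separates each pair of equivalence classes.

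The axiom $\Diamond^k\Box p\to\Box^mp$ defines the \emph{path condition} $(k,m)$:
\[xR^ky\ \text{ and }\ xR^mz\quad\Longrightarrow\quad yRz.\]
Reflexivity, symmetry, transitivity and the Euclidean property are the conditions $(0,0)$, $(1,0)$, $(0,2)$ and $(1,1)$. For the full modal language, finite characterisations force local tabularity~\cite{tCK}. Under most path conditions, this is already so for $\mono$.

\begin{proposition}\label{prop:frames}
Let $\Fr$ be any class of finite frames satisfying a path condition $(k,m)\ne(0,0)$ with $m\ne k+1$. If $\mono$ admits finite characterisations over $\Fr$, then $\Fr$ is locally tabular.
\end{proposition}
\begin{proof}
\emph{Step 1: the lengths of shortest paths in $\Fr$ are bounded by some $r$.} Let $x_0,\dots,x_N$ be a shortest path from $x_0$ to $x_N$ in a frame of $\Fr$.

Suppose that $m\ge k+2$. If $N\ge m$, then $x_kRx_m$ is a shortcut. So $N<m$.

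Suppose that $m=k\ge1$ and $N\ge k+2$. Each $x_j$ with $j\ge k$ is reflexive, by the condition at $x_{j-k}$. So every successor of such an $x_j$ is reachable from it in exactly $k$ steps, and hence any two of its successors see each other. For $j=k$ this gives $x_{k+1}Rx_k$. For $j=k+1$ it then gives the shortcut $x_kRx_{k+2}$. So $N\le k+1$.

Suppose that $m<k$. On any path $y_0,y_1,\dots$, the condition at $y_{j-k}$ gives $y_jRy_{j-(k-m)}$ for all $j\ge k$. Following these edges backwards and then the path forwards, we obtain:
\begin{equation}\label{eq:back}
\text{for $k\le i\le j$, the state $y_i$ is reachable from $y_j$ in at most $j-i+k$ steps.}
\end{equation}
Take a characterisation of $\Box^kp$ over $\Fr$, and let $c$ bound the number of states of its positive examples. We may assume that $N\ge k$. In a positive example, the end of any path of length $N$ from the root can reach the state with index $k$ on that path, by~\eqref{eq:back}. It can do so in at most $c$ steps, and $p$ holds there. So $\Box^kp\wedge\Box^N\bigvee_{i\le c}\Diamond^ip$ fits the characterisation. Hence $\Box^kp$ entails $\Box^N\bigvee_{i\le c}\Diamond^ip$ over $\Fr$.

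Now make $p$ true exactly at the states $y$ with $x_0R^ky$. It follows that the path $x_0,\dots,x_N$ extends by at most $c$ steps to such a state $y$. By~\eqref{eq:back} for the extended path, $x_N$ is reachable from $y$ in at most $c+k$ steps. So $N\le c+2k$.

\emph{Step 2: local tabularity.} Given $\Prop$, add a variable $\bar p$ for each $p\in\Prop$, and let $(E^+,E^-)$ characterise
\[\varphi=\bigwedge_{i\le r}\Box^i\bigwedge_{p\in\Prop}(p\vee\bar p)\]
over $\Fr$. Fix $p_0\in\Prop$. For any formula $\theta$ over $\Prop$, obtain $\theta^+\in\mono$ by replacing each $\neg p$ by $\bar p$, $\top$ by $p_0\vee\bar p_0$, and $\bot$ by $p_0\wedge\bar p_0$. In a member of $E^+$, all the formulas $p\vee\bar p$ hold at all reachable states, by Step 1. So $\theta$ implies $\theta^+$ at these states, by induction on $\theta$.

If $\theta$ is true in all members of $E^+$, then $\varphi\wedge\theta^+$ fits $(E^+,E^-)$, so $\varphi$ entails $\theta^+$ over $\Fr$. Interpreting each $\bar p$ as the complement of $p$, we see that $\theta$ is valid over $\Fr$. Apply this to the negation normal form of $\theta_1\leftrightarrow\theta_2$. It shows that formulas over $\Prop$ that agree on $E^+$ are equivalent over $\Fr$. So there are at most $2^{|E^+|}$ equivalence classes.
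\end{proof}

\begin{theorem}\label{thm:frames}
Let $\Gamma$ be any set of path conditions. Let $\Fr$ be the class of all finite frames, or of all finite serial frames, that satisfy $\Gamma$. The following are equivalent.
\begin{enumerate}
\item $\mono$ admits finite characterisations over $\Fr$.
\item $\Anc$ admits finite characterisations over $\Fr$.
\item Every $(k,m)\in\Gamma$ has $m=k+1$, or $\Fr$ is the class of all finite reflexive frames, or $\Fr$ is locally tabular.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1), and suppose that $\Fr$ is not locally tabular. By Proposition~\ref{prop:frames}, each member of $\Gamma$ is $(0,0)$ or has the form $(k,k+1)$. If $(0,0)\notin\Gamma$, we are done. Otherwise the frames are reflexive, and then $(k,k+1)$ implies $(0,k+1)$, by taking $y=x$. For $k\ge1$ this is excluded by Proposition~\ref{prop:frames}. So $\Gamma\subseteq\{(0,0),(0,1)\}$, and $\Fr$ is the class of all finite reflexive frames.

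Assume (3). The locally tabular case is trivial. In the other two cases, the construction in the proof of Theorem~\ref{thm:largest} works over $\Fr$, provided that truncations stay in $\Fr$. For reflexive frames, use reflexive truncations. Seriality is clearly preserved.

It remains to verify $(k,k+1)$ in a truncation of a model $M$ that satisfies it. Let $xR^ky$ and $xR^{k+1}z$ in the truncation. If $x=\ell$, or if $x=(t,i)$ with $i+k>d$, then $y=z=\ell$. Otherwise $x=(t,i)$ and $y=(u,i+k)$, where $tR^ku$ in $M$. The path to $z$ yields a state $w$ of $M$ with $tR^{k+1}w$. Here $z=(w,i+k+1)$ if $i+k<d$, and $z=\ell$ if $i+k=d$. The condition in $M$ gives $uRw$, so in both cases there is an edge from $y$ to $z$.
\end{proof}

\begin{corollary}
Over the finite frames of a logic in the modal cube, $\mono$ admits finite characterisations for \textbf{K}, \textbf{KD}, \textbf{KT} and the six extensions of \textbf{K5}. It does not for \textbf{K4}, \textbf{KD4}, \textbf{S4}, \textbf{KB}, \textbf{KDB} and \textbf{KTB}.
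\end{corollary}
\begin{proof}
Euclidean frames are locally tabular. Indeed, the states reachable from the root in at least one step all see each other. So an example is determined up to bisimilarity by the valuations of its root, of the successors of the root, and of these states.

The last six classes are not locally tabular. Finite reflexive linear orders separate the formulas $\alpha_0=p$, $\alpha_{n+1}=p\wedge\Diamond(\neg p\wedge\Diamond\alpha_n)$, and finite reflexive symmetric paths separate the formulas $\Diamond^np$. Now apply Theorem~\ref{thm:frames}.
\end{proof}

\section{Conclusion}

We have determined the growth of optimal characterisations, and the cost of exact learning, for every fragment generated by the standard modal connectives. Removing disjunction from $\mono$ lowers this cost from a tower to a double exponential, and no further. We have also identified the largest closed language that admits finite characterisations, and the frame classes defined by path conditions over which $\mono$ does so.

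Some questions remain. We have not determined the degrees of the polynomials in case 1 of Theorem~\ref{thm:main}, and we have no structural criterion for arbitrary frame classes. It would also be interesting to know whether the doubly exponential bound survives the addition of counting modalities, for which the upper bound of~\cite{tCKO} is non-elementary.

\end{document}
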